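\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Cs}{\mathcal C^s}
\newcommand{\So}{\mathcal S_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-compactness of critical Sobolev embeddings]{Non-compactness of Sobolev embeddings into H\"older spaces and other invariant targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

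\begin{abstract}
The measure of non-compactness of a critical Sobolev embedding has been computed for several rearrangement-invariant targets, by methods fitted to each of them. We study all translation and dilation invariant targets at once. For a Sobolev space of any order built upon $L^p$, $1<p<\infty$, we prove that the ratio of the measure of non-compactness to the norm lies in $[2^{-1/p},1]$, and that every value in this interval occurs. The ratio equals $1$ for $\mathrm{BMO}$ and for all Besov and Triebel--Lizorkin spaces but one. For the exception, the H\"older--Zygmund space with any of its usual norms, it equals $2^{-1/p}$. This evaluates the measure of non-compactness of Morrey's embedding in every dimension, and we also evaluate it on Lipschitz domains without boundary conditions. Finally, we characterize the targets for which the ratio stays equal to $1$ under all invariant renormings, and we show that the number of balls needed to get below the norm of Morrey's embedding is determined exactly by Assouad's embedding problem for snowflakes.
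\end{abstract}

\maketitle

\section{Introduction}

\noindent
A Sobolev embedding with critical exponents is not compact, because a function can be squeezed towards a point without any change in the two norms involved. One would like to have a number that tells how much compactness is lost. The standard choice is the limit of the entropy numbers, which also appears in fixed point theory and in estimates of essential spectra \cite{EE}.

\begin{definition}
Let $T\colon X\to Y$ be a bounded linear map between quasinormed spaces and let $B_X$ be the open unit ball of $X$. The \emph{ball measure of non-compactness} $\alpha(T)$ is the infimum of all $\varrho>0$ such that finitely many balls of radius $\varrho$ in $Y$ cover $T(B_X)$. If $\alpha(T)=\|T\|$, then $T$ is called \emph{maximally non-compact}.
\end{definition}

Throughout the paper, functions are real-valued, $\Omega\subset\R^n$ is nonempty, open and bounded, $k\in\N$, $1<p<\infty$, $1\le q<\infty$, and
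\[
 s=k-\frac np,\qquad r=\max\{p,q\}.
\]
We denote by $X=V_0^kL^{p,q}(\Omega)$ the space of functions that vanish outside $\Omega$ and have weak derivatives of order $k$ in the Lorentz space $L^{p,q}(\R^n)$. The classical Sobolev space corresponds to $q=p$. We study embeddings
\begin{equation}\label{E:I}
 I\colon V_0^kL^{p,q}(\Omega)\to Y
\end{equation}
in which the norm of $Y$ behaves under translations and dilations in the same way as that of $X$. The classical examples are $Y=L^{p^*}$ with $p^*=np/(n-kp)$ for $s<0$, $Y=\mathrm{BMO}$ for $s=0$, and Morrey's embedding into the H\"older space of order $s$ for noninteger $s>0$.

Hencl \cite{He} proved that the embedding into $L^{p^*}$ is maximally non-compact, and Bouchala \cite{Bo} extended this to Lorentz targets with finite second index. Lang, Musil, Ol\v s\'ak and Pick \cite{LMOP}, whose paper is our starting point, added the weak Lebesgue space. They also showed, by a coloring argument, that $L^\infty$ behaves differently. Limiting embeddings and Marcinkiewicz targets were treated in \cite{LMP,MMMP}; for other ways of grading non-compactness see \cite{LM,EL}. These arguments cut the centers of the balls into disjointly supported pieces, or use constants as centers. Neither device works for a norm that measures oscillation or smoothness. For such norms we know of only one result: Hencl \cite{He} showed that Morrey's embedding is not maximally non-compact when $n=k=1$. This leaves three questions.

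\begin{question}\label{Q1}
What is the measure of non-compactness of Morrey's embedding?
\end{question}

\begin{question}\label{Q2}
For which targets $Y$ is \eqref{E:I} maximally non-compact?
\end{question}

\begin{question}\label{Q3}
Which values can the ratio $\alpha(I)/\|I\|$ take?
\end{question}

\begin{example}
Let $n=k=1$, $q=p$, $\Omega=(0,1)$, and let $Y$ carry the H\"older seminorm of order $s=1-1/p$. Then $\|I\|=1$, and the norm is nearly attained by a function that climbs a short steep ramp and then descends slowly. Suppose that $B_X$ is covered by finitely many balls whose centers are differentiable at a common point of $\Omega$. By placing the ramp at this point we see that the radius is at least $1$. Useful centers must therefore be rough everywhere, like the Weierstrass function. It will turn out that such centers bring the radius down to $2^{-1/p}$, which is the size of each of two ramps that share the energy equally. It will also turn out that exactly $\lfloor p/(p-1)\rfloor+2$ balls are needed to reach some radius below $1$.
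\end{example}

Our main result answers Question~\ref{Q1}. For the H\"older--Zygmund space of order $s$ with any of its usual norms, we prove that
\begin{equation}\label{E:main}
 \alpha(I)=2^{-1/r}\|I\|
\end{equation}
in every dimension and for every order (Theorem~\ref{T:holder}). On a bounded Lipschitz domain, the embedding $W^{k,p}(\Omega)\to C^{l,\theta}(\overline\Omega)$, $l+\theta=s$, has measure of non-compactness exactly $2^{-1/p}L$, where $L$ is the best Morrey constant at small distances (Theorem~\ref{T:domain}). Both results come from a general covering principle (Theorem~\ref{T:cover}). It rests on the fact that finitely many functions suffice to display a given profile at every position and every scale.

Concerning Question~\ref{Q2}, we show that the H\"older--Zygmund space is the only exception in the Besov and Triebel--Lizorkin scales. For all other spaces in these scales, $\mathrm{BMO}$ included, $I$ is maximally non-compact (Theorem~\ref{T:classical}). The same short argument covers function lattices, and so it recovers the results on $L^{p^*}$ and Lorentz targets quoted above. For $q=p$ we obtain a necessary and sufficient condition for $I$ to be maximally non-compact under every invariant renorming of $Y$ (Theorem~\ref{T:char}).

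As for Question~\ref{Q3}, no invariant norm gives a smaller ratio than the one in \eqref{E:main} (Theorem~\ref{T:lower}), and for $q=p$ the ratios fill the interval $[2^{-1/p},1]$ (Theorem~\ref{T:range}). Finally, for $0<s<1$, the least number of balls of radius below $\|I\|$ that cover $I(B_X)$ is $d+1$, where $d$ is the least dimension of a Euclidean space containing a bi-Lipschitz copy of $(\R^n,|x-y|^s)$ (Theorem~\ref{T:assouad}).

Several ideas are borrowed. The differences used in Section~\ref{S:lower} are those of the coloring argument of \cite{LMOP}. Moving a function away from the centers by a symmetry is a familiar device, see \cite{ELM,KS}. Proposition~\ref{P:split} belongs to the concentration-compactness method \cite{Li,So}, and coloring a net is the method of Assouad \cite{As}. A link between difference quotients and finite-dimensional bi-Lipschitz embeddings appears, in the language of Lipschitz-free spaces, in \cite[Lemma~4.2]{GR}. We do not compute the sharp constants $\|I\|$ and $L$ themselves, and we do not treat $p=1$ or $q=\infty$.

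\section{Invariant target spaces}

We first fix the notation and collect some standard facts; see \cite{FJ,Tr} for those on distributions.

\head{The affine group}
Let $\So$ be the space of Schwartz functions all of whose moments vanish. Its dual $\So'$ is the space of tempered distributions modulo polynomials. Let $G$ be the group of operators
\[
 (g_{x,\lambda}u)(y)=\lambda^{-s}u(x+\lambda y),\qquad x\in\R^n,\ \lambda>0 .
\]
Then $g_{x',\lambda'}g_{x,\lambda}=g_{x+\lambda x',\lambda\lambda'}$, and $d\mu=\lambda^{-n-1}dx\,d\lambda$ is invariant under right multiplication. We write $g_j\to\infty$ if $g_j$ eventually leaves every compact subset of $G$. For $\psi,\varphi\in\So$ one has the usual almost orthogonality estimate
\begin{equation}\label{E:ao}
 |\pr{g^{-1}\psi}{\varphi}|\le c(\psi,\varphi)\,\Theta(g),\qquad
 \Theta(g_{x,\lambda})=\min\{\lambda,\lambda^{-1}\}^{n+1}\Bigl(1+\frac{|x|}{1+\lambda}\Bigr)^{-n-1}.
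\end{equation}
The function $\Theta$ is $\mu$-integrable and vanishes at infinity. For compact $V\subset G$ we have $\Theta(g)\le c_V\Theta(eg)$ whenever $e\in V$ and $g\in G$.

\head{H\"older--Zygmund spaces}
Fix a radial Littlewood--Paley kernel $\eta\in\So$. The space $\Cs=\dot B^s_{\infty,\infty}$ consists of all $u\in\So'$ with
\[
 \|u\|_*=\sup_{g\in G}|\pr{gu}{\eta}|<\infty .
\]
If $s=l+\theta$ with $l\in\N\cup\{0\}$ and $0<\theta<1$, this is the space of functions whose $l$-th gradient is $\theta$-H\"older continuous, modulo polynomials of degree at most $l$. We write $u_j\wto u$ if $(u_j)$ is bounded in $\Cs$ and $\pr{u_j}{\varphi}\to\pr u\varphi$ for all $\varphi\in\So$. By Calder\'on's reproducing formula, the closed balls of $\Cs$ are compact and metrizable for this convergence, and each element of $\Cs$ is a limit of elements of $\So$. If $g_j\to g$ and $u_j\wto u$, then $g_ju_j\wto gu$.

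\head{Sobolev spaces}
We put $\|u\|_X=\|\nabla^ku\|_{p,q}$. This stands either for the $L^{p,q}$ quasinorm of $|\nabla^ku|$, with a fixed norm on tensors, or for $\sum_{|\beta|=k}\|D^\beta u\|_{L^{p,q}}$ as in \cite{LMOP}. The inequality $(f_1+f_2)^*(t)\le f_1^*((1-\delta)t)+f_2^*(\delta t)$ for rearrangements shows that $\|\cdot\|_{p,q}$ is uniformly continuous on bounded sets. If $f_1$ and $f_2$ have disjoint supports, then
\begin{equation}\label{E:disj}
 \|f_1\|_{p,q}^r+\|f_2\|_{p,q}^r\le\|f_1+f_2\|_{p,q}^r .
\end{equation}
For scalar functions this follows from
\begin{equation}\label{E:distr}
 \|f\|_{L^{p,q}}^q=p\int_0^\infty\bigl(\tau^p|\{|f|>\tau\}|\bigr)^{q/p}\,\frac{d\tau}{\tau},
\end{equation}
by superadditivity of $t\mapsto t^{q/p}$ if $q\ge p$, and by the reverse Minkowski inequality if $q\le p$. Minkowski's inequality in $\ell^r$ extends it to the sum over $\beta$.

Let $\dot X$ be the space of all functions on $\R^n$ with $\|u\|_X<\infty$, modulo polynomials of degree less than $k$. The group $G$ acts on $\dot X$ isometrically, and $\dot X\subset\Cs$ continuously. Both $\So$ and $C_c^\infty(\R^n)$ are dense in $\dot X$. Hence \eqref{E:ao} gives
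\begin{equation}\label{E:vanish}
 g_ju\wto0\quad\text{if $u\in\dot X$ and $g_j\to\infty$.}
\end{equation}
By the theorems of Poincar\'e and Rellich, a bounded sequence in $\dot X$ has a subsequence with $u_j\wto u\in\dot X$ such that suitable representatives converge in $W^{k-1,t}_{\rm loc}$ for some $t>p$. We denote by $B$ the set of compactly supported functions $u$ with $\|u\|_X<1$.

\begin{definition}
A quasinormed space $Y$, continuously contained in $\Cs$, is a \emph{target} if $\|gu\|_Y=\|u\|_Y$ for all $g\in G$, and if $Y$ has the \emph{Fatou property}: whenever $u_j\wto u$ and $\liminf\|u_j\|_Y<\infty$, we have $u\in Y$ and $\|u\|_Y\le\liminf\|u_j\|_Y$.
\end{definition}

The inclusion in $\Cs$ is no restriction. As observed by Meyer \cite{Me}, it follows from the invariance as soon as $u\mapsto\pr u\eta$ is bounded on $Y$. We always assume that \eqref{E:I} is bounded. Every element of $B$ can be moved into $B_X$ by an element of $G$, so $\|I\|=\sup_{u\in B}\|u\|_Y$. Coverings are just as independent of $\Omega$.

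\begin{proposition}\label{P:blow}
Let $Y$ be a target. If $B_X$ is covered by $m$ closed balls of radius $\varrho$ in $Y$, then so is $B$.
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_m$ be the centers, let $x\in\Omega$ and put $g_j=g_{x,1/j}$. Along a subsequence, $g_jv_i\wto w_i\in Y$ for every $i$. If $u\in B$, then $g_j^{-1}u\in B_X$ for large $j$. So there is an $i$ with $\|u-g_jv_i\|_Y\le\varrho$ for infinitely many $j$, and the Fatou property gives $\|u-w_i\|_Y\le\varrho$.
\end{proof}

\section{Maximal non-compactness of embeddings into classical spaces}

In this section we turn to Question~\ref{Q2}. The next theorem says that the centers are of no use if they fade away under some blow-up.

\begin{theorem}\label{T:flat}
Let $Y$ be a target. Suppose that for every $v\in Y$ there is a $t\in(0,\infty)$ such that
\begin{equation}\label{E:carleson}
 \int_0^1\int_{|x|<1}|\pr{g_{x,\lambda}v}{\eta}|^t\,dx\,\frac{d\lambda}{\lambda}<\infty .
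\end{equation}
Then $I$ is maximally non-compact.
\end{theorem}

\begin{proof}
Let $\varrho>\alpha(I)$. By Proposition~\ref{P:blow}, $B$ is covered by closed balls of radius $\varrho$ with centers $v_1,\dots,v_m$. The integrand in \eqref{E:carleson} is bounded, so one exponent $t$ serves for all the centers. Put $F(x,\lambda)=\sum_i|\pr{g_{x,\lambda}v_i}{\eta}|^t$ and
\[
 A_j(x,\lambda)=\int_{1/j}^j\int_{|y|<j}F(x+\lambda y,\lambda\tau)\,dy\,\frac{d\tau}{\tau}.
\]
For $\lambda<1/(2j)$, Fubini's theorem yields
\[
 \int_{|x|<1/2}A_j(x,\lambda)\,dx\le c_j\int_0^{j\lambda}\int_{|z|<1}F(z,\tau)\,dz\,\frac{d\tau}\tau,
\]
which tends to $0$ as $\lambda\to0$. Choose $g_j=g_{x_j,\lambda_j}$ with $A_j(x_j,\lambda_j)<1/j$. Along a subsequence, $g_jv_i\wto w_i$ for every $i$. By Fatou's lemma and continuity, $\pr{gw_i}{\eta}=0$ for all $g\in G$, that is, $w_i=0$.

If $u\in B$, then $g_j^{-1}u\in B$, so $\|u-g_jv_i\|_Y\le\varrho$ for some $i$ and infinitely many $j$. Hence $\|u\|_Y\le\varrho$, and therefore $\|I\|\le\varrho$.
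\end{proof}

The Besov and Triebel--Lizorkin spaces with the scaling of $X$ are $\dot B^{s+n/t}_{t,w}$ and $\dot F^{s+n/t}_{t,w}$, where $0<t,w\le\infty$. Their Littlewood--Paley quasinorms with a continuous dilation parameter make them targets, by Fatou's lemma. The mean oscillation norm of $\mathrm{BMO}=\dot F^0_{\infty,2}$ does so too.

\begin{theorem}\label{T:classical}
Let $Y$ be $\dot B^{s+n/t}_{t,w}$ or $\dot F^{s+n/t}_{t,w}$, where $(t,w)\ne(\infty,\infty)$, with any equivalent quasinorm that makes it a target. If \eqref{E:I} is bounded, then it is maximally non-compact.
\end{theorem}

\begin{proof}
If $t<\infty$, then $Y\subset\dot B^{s+n/t}_{t,\infty}$, so $\int_{\R^n}|\pr{g_{x,\lambda}v}{\eta}|^t\,dx\le c\lambda^n$ for $v\in Y$. If $t=\infty$ and $w<\infty$, then $Y\subset\dot F^s_{\infty,w}$, and the Carleson condition defining this space gives \eqref{E:carleson} with the exponent $w$. Theorem~\ref{T:flat} applies in both cases.
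\end{proof}

\begin{remark}
Let $s<0$, and let $Y$ be an invariant quasinormed space of measurable functions whose quasinorm is lower semicontinuous under almost everywhere convergence. Lebesgue, Lorentz and Morrey spaces are examples. In the proof of Proposition~\ref{P:blow}, choose $x$ to be a point of approximate continuity of all the centers. Then $g_jv_i\to0$ locally in measure, hence almost everywhere along a subsequence. So one can take $w_i=0$, and $I$ is maximally non-compact. This argument does not depend on $p$ and $q$, and it recovers \cite[Theorem~4.2]{LMOP}.
\end{remark}

\begin{remark}
Let $s=l$ be a nonnegative integer and $q=1$. The seminorm $\|\nabla^lu\|_\infty$ does not define a target, because it does not vanish on polynomials of degree $l$. Its quotient by these polynomials is a target contained in $\dot F^l_{\infty,2}$, and a quotient by a finite-dimensional space does not change $\alpha$. Theorem~\ref{T:flat} therefore gives
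\[
 \alpha(I)=\sup_{u\in B}\ \inf_{\deg P\le l}\|\nabla^l(u-P)\|_\infty .
\]
For $l=0$ this is half of the span of $I$ introduced in \cite[Section~5]{LMOP}. We do not use the evaluation of the span given there.
\end{remark}

\section{A universal lower bound}\label{S:lower}

We use the coloring argument of \cite{LMOP} in the following form.

\begin{proposition}\label{P:ramsey}
Let $(f_j)$ be a sequence in a normed space such that $\|f_i-2f_j+f_m\|\ge d$ whenever $i<j<m$. If finitely many balls of radius $\varrho$ cover all the differences $f_i-f_j$ with $i<j$, then $\varrho\ge d/2$.
\end{proposition}

\begin{proof}
Color the pair $\{i,j\}$ by a ball containing $f_i-f_j$. By Ramsey's theorem there are $i<j<m$ such that $f_i-f_j$ and $f_j-f_m$ lie in the same ball.
\end{proof}

\begin{theorem}\label{T:lower}
For every normed target $Y$ one has $\alpha(I)\ge2^{-1/r}\|I\|$.
\end{theorem}

\begin{proof}
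Let $\eps>0$. By density and translation, there is a $\psi\in C_c^\infty(\R^n\setminus\{0\})$ with $\|\psi\|_X<1$ and $\|\psi\|_Y>\|I\|-\eps$. Let $g$ be a nontrivial translation if $q\le p$, and let $g=g_{0,2}$ if $q>p$. For large $j$ the supports of $\psi$ and $g^j\psi$ are disjoint, and
\[
 \lim_{j\to\infty}\|\psi-g^j\psi\|_X=2^{1/r}\|\psi\|_X .
\]
Indeed, in the first case the distribution functions double. In the second case, the expression in parentheses in \eqref{E:distr} is the sum of a fixed function of $\log\tau$ and its translate by a length tending to infinity. Next, \eqref{E:vanish} and the Fatou property give
\[
 \liminf_{a,b\to\infty}\|g^{-a}\psi-2\psi+g^b\psi\|_Y\ge2\|\psi\|_Y .
\]
So, if $M\in\N$ is large, the functions $f_j=2^{-1/r}g^{Mj}\psi$ satisfy $f_i-f_j\in B$ and
\[
 \|f_i-2f_j+f_m\|_Y\ge2^{1-1/r}(\|I\|-\eps)\quad\text{for $i<j<m$.}
\]
It remains to apply Propositions~\ref{P:blow} and~\ref{P:ramsey}.
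\end{proof}

\section{Embeddings into H\"older spaces}

We now come to Question~\ref{Q1}. The following notion covers the usual norms on $\Cs$ simultaneously.

\begin{definition}
A \emph{gauge} is a seminorm $N$ on $\Cs$ such that $N(u_j)\to0$ whenever $u_j\wto0$. We put
\[
 \|u\|_N=\sup_{g\in G}N(gu),\qquad N_K(u)=\sup_{g\in K}N(gu)\quad\text{for compact $K\subset G$.}
\]
If $\|\cdot\|_N$ is equivalent to $\|\cdot\|_*$, we call it a \emph{norm of H\"older type}.
\end{definition}

The definition implies that $\|u\|_N\le c\|u\|_*$, that $N_K$ is again a gauge, and that a norm of H\"older type makes $\Cs$ a target. The norm $\|\cdot\|_*$ is of H\"older type for every $s\in\R$. For $s>0$, the Arzel\`a--Ascoli theorem shows that
\[
 \max_{|\omega|=1}|\nabla^lu(\omega)-\nabla^lu(0)|,\qquad
 \max_{|\omega|=1}|\Delta_\omega^mu(0)|,\qquad
 \inf_{\deg P\le s}\|u-P\|_{L^t(\{|x|<1\})}
\]
are gauges; here $l<s<l+1$, $m>s$ and $1\le t\le\infty$, respectively. They generate the H\"older, Zygmund and Campanato norms.

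We begin by constructing the centers. For $\psi\in\So$ and $\Gamma\subset G$ write $v_\Gamma=\sum_{\gamma\in\Gamma}\gamma^{-1}\psi$.

\begin{proposition}\label{P:centers}
Let $N$ be a gauge, $\psi\in\So$, $K\subset G$ compact and $\eps>0$. Then there are compact sets $U=U^{-1}\subset C\subset G$ and finitely many sets $\Lambda_1,\dots,\Lambda_M\subset G$ with the following properties.
\begin{enumerate}
\item[(a)] $G=\bigcup_iU\Lambda_i$, and $\|e\psi-\psi\|_N<\eps$ for all $e\in U$.
\item[(b)] For each $h\in G$ and each $i$, the set $\Lambda_i\cap Ch$ has at most one element.
\item[(c)] If $\Gamma\subset\Lambda_i$, then $v_\Gamma\in\Cs$. If moreover $\Gamma\cap Ch=\emptyset$, then $N_K(hv_\Gamma)\le\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
The action of $G$ on $\So$ is continuous. So there is a compact symmetric neighborhood $V$ of the identity such that $U=V^2$ has the second property in (a). Call $\Gamma\subset G$ \emph{separated} if the sets $V\gamma$, $\gamma\in\Gamma$, are pairwise disjoint. Right translates of separated sets are separated. A maximal separated set $\Lambda$ satisfies $G=U\Lambda$.

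For separated $\Gamma$ and $\varphi\in\So$, \eqref{E:ao} gives
\[
 \sum_{\gamma\in\Gamma}|\pr{\gamma^{-1}\psi}{\varphi}|\le c\int_{V\Gamma}\Theta\,d\mu
\]
with $c$ independent of $\Gamma$. Thus $v_\Gamma$ converges in $\So'$. Since $hv_\Gamma=v_{\Gamma h^{-1}}$, the norms $\|v_\Gamma\|_*$ are uniformly bounded. The same estimate shows that $v_{\Gamma_j}\wto0$ if the separated sets $\Gamma_j$ eventually avoid every compact set. As $N_K$ is a gauge, there is a compact $C\supset U$ such that $N_K(v_\Gamma)\le\eps$ for every separated $\Gamma$ disjoint from $C$. This proves (c) for all subsets of $\Lambda$.

Join two distinct points $\gamma,\gamma'\in\Lambda$ by an edge if $\gamma'\gamma^{-1}\in CC^{-1}$. By right invariance of $\mu$, all degrees in this graph are at most $\mu(VCC^{-1})/\mu(V)$. Hence the graph has a proper coloring by finitely many colors. The color classes $\Lambda_i$ satisfy (a) and (b).
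\end{proof}

We are ready for the covering principle. Roughly speaking, if the largest peak of a function has height $a$, then all distant peaks have height at most $2b-a$. A center whose peaks have height $a-b$ lowers the first to $b$, and it raises the others at most to $b$. We allow non-invariant seminorms, which will be needed on domains.

\begin{theorem}\label{T:cover}
Let $N$ be a gauge, and let $N^g$, $g\in G$, be seminorms on $\Cs$ with $N^g\le N$. Put $[u]=\sup_gN^g(gu)$. Let $A\subset\dot X$ be bounded and let $b\ge0$. Assume that
\begin{equation}\label{E:two}
 \limsup_{j\to\infty}\bigl(N^{g_j}(g_ju_j)+N^{h_j}(h_ju_j)\bigr)\le2b
\end{equation}
whenever $u_j\in A$, $g_j\to\infty$, $h_j\to\infty$ and $g_jh_j^{-1}\to\infty$. Then for every $\eps>0$ there is a finite set $F\subset\Cs$ such that
\[
 \min_{v\in F}\bigl([u-v]+N(u-v)\bigr)\le b+9\eps\quad\text{for all $u\in A$.}
\]
\end{theorem}

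\begin{proof}
Fix a countable set $\mathcal D\subset\So$ dense in $\dot X$, and an exhaustion of $G$ by compact neighborhoods of the identity. For each $\psi\in\mathcal D$ and each $K$ in the exhaustion, fix sets $U$, $C$, $\Lambda_i$ as in Proposition~\ref{P:centers}. For each $i$ and each rational $t>0$ put
\begin{equation}\label{E:v}
 v=v_\Gamma,\qquad\Gamma=\{\gamma\in\Lambda_i\setminus C:[\gamma^{-1}\psi]\le t\}.
\end{equation}
Given $g\in G$, at most one $\gamma\in\Gamma$ lies in $Cg$. It contributes at most $t$ to $N^g(gv)$, and the sum of the other terms contributes at most $\eps$. Since also $\Gamma\cap C=\emptyset$, we have
\begin{equation}\label{E:vbound}
 [v]\le t+\eps,\qquad N(v)\le\eps .
\end{equation}
Let $\mathcal V$ be the countable set of all $\psi_0$ and all $\psi_0+v$, with $\psi_0\in\mathcal D$ and $v$ as in \eqref{E:v}. We shall show that every sequence $(u_j)$ in $A$ has a subsequence that stays within $b+9\eps$ of a single element of $\mathcal V$, in the seminorm $[\,\cdot\,]+N$. This suffices. Indeed, if no finite part of $\mathcal V$ could serve as $F$, we could choose $u_j$ farther than $b+9\eps$ from the first $j$ elements of $\mathcal V$.

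Passing to a subsequence, we assume that $u_j\wto u_0\in\dot X$, and that $z_j=u_j-u_0$ satisfies $[z_j]\to a$. Choose $\psi_0\in\mathcal D$ with $\|u_0-\psi_0\|_N<\eps$. If $a\le b$, then $\psi_0$ is the required element, because $N(z_j)\to0$.

Let $a>b$, and choose $h_j$ with $N^{h_j}(h_jz_j)\to a$. We have $N_K(z_j)\to0$ for each compact $K$, so $h_j\to\infty$. By \eqref{E:vanish}, we may replace $u_j$ by $z_j$ in \eqref{E:two}. In particular, $a\le2b$. We claim that there is a $K$ in the exhaustion such that, for large $j$,
\begin{equation}\label{E:far}
 N^g(gz_j)\le2b-a+\eps\quad\text{for all $g\notin Kh_j$.}
\end{equation}
Otherwise, along a subsequence, there would be $g_j$ with $g_jh_j^{-1}\to\infty$ and $N^{g_j}(g_jz_j)>2b-a+\eps\ge\eps$. This forces $g_j\to\infty$, and so it contradicts \eqref{E:two}.

Passing to a further subsequence, let $h_jz_j\wto w\in\dot X$. Then
\begin{equation}\label{E:profile}
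 \limsup_{j\to\infty}\,[h_j^{-1}w]\le a .
\end{equation}
To see this, use \eqref{E:vanish} to find a compact $K'$ with $N(\kappa w)\le a$ for $\kappa\notin K'$. For $g=\kappa h_j$ we then have $N^g(gh_j^{-1}w)\le a$ if $\kappa\notin K'$. If $\kappa\in K'$, then $N^g(gh_j^{-1}w)\le[z_j]+N_{K'}(w-h_jz_j)$, and the right-hand side tends to $a$.

Put $\tau=1-b/a$ and choose $\psi\in\mathcal D$ with $\|\psi-\tau w\|_N<\eps$. Take the sets $U$, $C$, $\Lambda_i$ belonging to $\psi$ and $K$. Along a subsequence, $h_j=e_j\gamma_j$ with $e_j\in U$ and $\gamma_j\in\Lambda_i$ for one fixed $i$. Since $\gamma_j^{-1}\psi=h_j^{-1}e_j\psi$, property (a) and \eqref{E:profile} give
\[
 \limsup_{j\to\infty}\,[\gamma_j^{-1}\psi]\le\tau a+2\eps=a-b+2\eps .
\]
Choose a rational $t\in(a-b+2\eps,\,a-b+3\eps)$, and let $v$ and $\Gamma$ be given by \eqref{E:v}. As $\gamma_j\to\infty$, we have $\gamma_j\in\Gamma$ for large $j$. Moreover, $\gamma_j=e_j^{-1}h_j$ is the only point of $\Gamma\cap Ch_j$. Hence $N_K(h_jv-e_j\psi)\le\eps$ by (c), and consequently
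\[
 N_K\bigl(h_j(v-\tau z_j)\bigr)\le3\eps+o(1).
\]
For $g\in Kh_j$ this yields
\[
 N^g\bigl(g(z_j-v)\bigr)\le(1-\tau)[z_j]+3\eps+o(1)=b+3\eps+o(1),
\]
uniformly in $g$. For $g\notin Kh_j$, \eqref{E:far} and \eqref{E:vbound} yield
\[
 N^g\bigl(g(z_j-v)\bigr)\le(2b-a+\eps)+(t+\eps)\le b+5\eps .
\]
Finally, $N(z_j-v)\le\eps+o(1)$, and replacing $u_0$ by $\psi_0$ costs at most $2\eps$ in total. So $\psi_0+v$ is within $b+8\eps+o(1)$ of $u_j$.
\end{proof}

To verify \eqref{E:two}, we need to know that distant peaks draw on disjoint parts of the gradient.

\begin{proposition}\label{P:split}
Let $(u_j)$ be bounded in $\dot X$, let $g_jh_j^{-1}\to\infty$, let $N$ be a gauge and let $\eps>0$. After passing to a subsequence, there are bounded sequences $(a_j)$ and $(b_j)$ in $\dot X$, supported in a fixed ball, and functions $\zeta_j,\xi_j\colon\R^n\to[0,1]$ with $\zeta_j\xi_j=0$, such that
\begin{align*}
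 N(g_ju_j-a_j)&<\eps,&\|\nabla^k(g_j^{-1}a_j)-\zeta_j\nabla^ku_j\|_{p,q}&<\eps,\\
 N(h_ju_j-b_j)&<\eps,&\|\nabla^k(h_j^{-1}b_j)-\xi_j\nabla^ku_j\|_{p,q}&<\eps.
\end{align*}
\end{proposition}

\begin{proof}
Write $g_j=g_{x_j,\lambda_j}$ and $h_j=g_{y_j,\tau_j}$. By symmetry we may assume that $\tau_j\le\lambda_j$. The element $h_jg_j^{-1}$ has parameters $((y_j-x_j)/\lambda_j,\tau_j/\lambda_j)$ and tends to infinity. So, along a subsequence, either $|y_j-x_j|/\lambda_j\to\infty$, or $(y_j-x_j)/\lambda_j\to x_0$ and $\tau_j/\lambda_j\to0$. In the first case put $x_0=0$.

We may assume that $g_ju_j\wto a\in\dot X$ and that the representatives converge in $W^{k-1,t}_{\rm loc}$, where $t>p$. Choose $\psi\in C_c^\infty(\R^n)$ and $\zeta\in C_c^\infty(\R^n\setminus\{x_0\})$, $0\le\zeta\le1$, so that $\|a-\psi\|_X$ and $\|(1-\zeta)\nabla^ka\|_{p,q}$ are small. Put
\[
 a_j=\psi+\zeta\,(g_ju_j-a),\qquad\zeta_j(y)=\zeta\Bigl(\frac{y-x_j}{\lambda_j}\Bigr).
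\]
By the Leibniz rule,
\[
 \nabla^ka_j=\zeta\,\nabla^k(g_ju_j)+(\nabla^k\psi-\zeta\nabla^ka)+o(1)\quad\text{in $L^{p,q}$.}
\]
Also $a_j\wto\psi$, so $N(g_ju_j-a_j)\to N(a-\psi)\le c\|a-\psi\|_X$. This gives the first two estimates for large $j$. Construct $b_j$ and $\xi_j$ in the same way from $h_ju_j$, with a cutoff function $\xi\in C_c^\infty(\R^n)$. In both of the cases above, the sets $x_j+\lambda_j\operatorname{supp}\zeta$ and $y_j+\tau_j\operatorname{supp}\xi$ are disjoint for large $j$.
\end{proof}

\begin{theorem}\label{T:holder}
Let $Y$ be $\Cs$ with a norm of H\"older type. Then
\[
 \alpha(I)=2^{-1/r}\|I\| .
\]
\end{theorem}

\begin{proof}
Let $N$ be any gauge and put $S=\sup_BN$. We claim that
\begin{equation}\label{E:twobubble}
 \limsup_{j\to\infty}\bigl(N(g_ju_j)+N(h_ju_j)\bigr)\le2^{1-1/r}S\quad\text{if $u_j\in B$ and $g_jh_j^{-1}\to\infty$.}
\end{equation}
Pass to a subsequence realizing the upper limit and apply Proposition~\ref{P:split}. Since $a_j$ has compact support, $N(a_j)\le S\|g_j^{-1}a_j\|_X$, and similarly for $b_j$. By uniform continuity of $\|\cdot\|_{p,q}$, the sum in \eqref{E:twobubble} is at most
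\[
 S\bigl(\|\zeta_j\nabla^ku_j\|_{p,q}+\|\xi_j\nabla^ku_j\|_{p,q}\bigr)
\]
plus an error that tends to $0$ with $\eps$, uniformly in $j$. By \eqref{E:disj} and H\"older's inequality, the displayed quantity is at most $2^{1-1/r}S$. This proves the claim.

If $N$ generates the norm of $Y$, then $S=\|I\|$. Theorem~\ref{T:cover} with $A=B$ and $N^g=N$ gives $\alpha(I)\le2^{-1/r}\|I\|$. The converse inequality is Theorem~\ref{T:lower}.
\end{proof}

The same factor appears in the classical form of Morrey's embedding, where there is no invariance at all. Let $\Omega$ be a bounded Lipschitz domain, $q=p$, and $s=l+\theta$ with $l\in\N\cup\{0\}$ and $0<\theta<1$. Let $[u]$ be the $\theta$-H\"older seminorm of $\nabla^lu$ on $\Omega$. We admit any norms on $W=W^{k,p}(\Omega)$ and $C^{l,\theta}(\overline\Omega)$ that satisfy, for some $c>0$,
\[
 0\le\|u\|_W-\|\nabla^ku\|_{L^p(\Omega)}\le c\|u\|_{W^{k-1,p}(\Omega)},\qquad
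 0\le\|u\|_{C^{l,\theta}}-[u]\le c\|u\|_{C^l(\overline\Omega)}.
\]
Denote the embedding $W\to C^{l,\theta}(\overline\Omega)$ by $J$, and put
\[
 L=\lim_{\delta\to0_+}\ \sup\Bigl\{\frac{|\nabla^lu(x)-\nabla^lu(y)|}{|x-y|^\theta}:u\in B_W,\ x,y\in\Omega,\ 0<|x-y|<\delta\Bigr\}.
\]
Then $L\le\|J\|$, and concentrating a test function shows that $L>0$.

\begin{theorem}\label{T:domain}
We have $\alpha(J)=2^{-1/p}L$. In particular, $J$ is never maximally non-compact.
\end{theorem}

\begin{proof}
Let $A\subset\dot X$ be the image of $B_W$ under a bounded extension operator $W\to W^{k,p}(\R^n)$. Define
\begin{align*}
 N(u)&=\max_{|\omega|=1}|\nabla^lu(\omega)-\nabla^lu(0)|+c\inf_{\deg P\le l}\|u-P\|_{C^l(\overline\Omega)},\\
 N^g(u)&=\sup\{|\nabla^lu(\omega)-\nabla^lu(0)|:|\omega|=1,\ x\in\Omega,\ x+\lambda\omega\in\Omega\},\qquad g=g_{x,\lambda},
\end{align*}
where $\sup\emptyset=0$. Then $N$ is a gauge, $N^g\le N$, and $[u]=\sup_gN^g(gu)$.

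Let $u_j$, $g_j$, $h_j$ be as in \eqref{E:two}. Pass to a subsequence realizing the upper limit and apply Proposition~\ref{P:split}. Suppose that $N^{g_j}\ne0$ along the subsequence. Then $x_j\in\Omega$ and $\lambda_j\le\operatorname{diam}\Omega$, so $g_j\to\infty$ forces $\lambda_j\to0$. The function $f_j=g_j^{-1}a_j$ is supported in a ball of radius $O(\lambda_j)$. By the Poincar\'e inequality, its derivatives of order less than $k$ tend to $0$ in $L^p$. Hence
\begin{equation}\label{E:fj}
 \|f_j\|_W\le\|\zeta_j\nabla^ku_j\|_{L^p(\Omega)}+\eps+o(1),
\end{equation}
and the definition of $L$ gives
\[
 N^{g_j}(g_ju_j)\le\eps+N^{g_j}(g_jf_j)\le\eps+L\bigl(\|\zeta_j\nabla^ku_j\|_{L^p(\Omega)}+\eps\bigr)+o(1).
\]
The resulting bound is trivial if $N^{g_j}=0$, and the analogous bound holds for $h_j$. Adding the two and using \eqref{E:disj}, we obtain \eqref{E:two} with $b=2^{-1/p}L$. By Theorem~\ref{T:cover}, each $u\in B_W$ is within $b+9\eps$ of a function $v+P$ in $C^{l,\theta}(\overline\Omega)$, where $v$ belongs to a finite set and $\deg P\le l$. The polynomials needed form a bounded set in a finite-dimensional space. Therefore $\alpha(J)\le b$.

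For the converse, choose $u_j\in A$ and $g_j$ with $\lambda_j\to0$ and $N^{g_j}(g_ju_j)\to L$. Apply Proposition~\ref{P:split} with $h_j$ equal to the identity, and let $f_j=g_j^{-1}a_j$ again. For large $j$ we have $N^{g_j}(g_jf_j)\ge L-2\eps$ and, by \eqref{E:fj}, $\|f_j\|_W\le1+2\eps$. We may assume that $\|D^\beta f_j\|_{L^p(\Omega)}$ converges for each $|\beta|=k$.

Fix $i$ and let $j\to\infty$. The diameter of the support of $f_j$ tends to $0$. So the $k$-th gradients of $f_i$ and $f_j$ become disjointly supported, up to an error tending to $0$ in $L^p$. Moreover, $f_j\wto0$, so $N(g_if_j)\to0$, and $N(g_jf_i)\to0$ by \eqref{E:vanish}. We can thus select a subsequence inductively so that
\[
 \|f_i-f_j\|_W<2^{1/p}(1+3\eps)\quad\text{and}\quad N(g_jf_i)<\eps\qquad\text{for all $i\ne j$.}
\]
Testing with $g_j$ gives $[f_i-2f_j+f_m]\ge2L-6\eps$ for $i<j<m$. Proposition~\ref{P:ramsey} now yields $\alpha(J)\ge2^{-1/p}(L-3\eps)/(1+3\eps)$, and we let $\eps\to0_+$.
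\end{proof}

\section{Characterization of maximal non-compactness}

In this section $q=p$, and $\|u\|_X$ is the $L^p$ norm of the Euclidean length of $\nabla^ku$. This norm is invariant under rotations. It is also smooth: each unit vector of $\dot X$ has exactly one norming functional. We first show that very little is required of the centers if we only want to get below the norm.

\begin{proposition}\label{P:first}
Let $\Phi=-\Phi$ be a nonempty norm-compact subset of the dual of $\Cs$, consisting of functionals continuous with respect to $\wto$. Put $N(u)=\max_{\varphi\in\Phi}\varphi(u)$ and assume that $S=\sup_BN>0$. Suppose that $v_1,\dots,v_m\in\Cs$ satisfy
\begin{equation}\label{E:detect}
 \max_i\varphi(gv_i)\ge1\quad\text{for all $\varphi\in\Phi$ and $g\in G$.}
\end{equation}
Then, for all sufficiently small $t>0$, we have $\min_i\|u-tv_i\|_N\le S-t/2$ for every $u\in B$.
\end{proposition}

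\begin{proof}
Note that $N$ is a gauge. Let $M=\max_i\|v_i\|_*$. We claim that there is a $\delta>0$ with the following property. If $u\in B$, $g\in G$ and $\varphi,\varphi'\in\Phi$ satisfy $\varphi(u)>S-\delta$ and $\varphi'(gu)>S-\delta$, then
\[
 |\varphi(w)-\varphi'(gw)|\le\tfrac12\quad\text{whenever $\|w\|_*\le M$.}
\]
Suppose not, and take counterexamples $u_j,g_j,\varphi_j,\varphi_j',w_j$ with $\delta=1/j$. By \eqref{E:twobubble}, the $g_j$ stay in a compact set. Passing to limits along a subsequence, we find $u,g,\varphi,\varphi',w$ with
\[
 \|u\|_X\le1,\qquad\varphi(u)=\varphi'(gu)=S,\qquad|\varphi(w)-\varphi'(gw)|\ge\tfrac12 .
\]
By density, $\varphi$ and $\varphi'\circ g$ have norm at most $S$ on $\dot X$. By smoothness they coincide on $\dot X\supset\So$, and hence on $\Cs$. This contradiction proves the claim.

Put $M'=\max_i\|v_i\|_N$, and let $t(M'+\frac12)\le\delta$ and $u\in B$. If $\|u\|_N\le S-\delta$, then any $i$ will do. Otherwise choose $\varphi$ and $h$ with $\varphi(hu)>S-\delta$, and then $i$ with $\varphi(hv_i)\ge1$. Let $\varphi'\in\Phi$ and $h'\in G$ be arbitrary. If $\varphi'(h'u)>S-\delta$, apply the claim to $hu$, $g=h'h^{-1}$ and $w=hv_i$. It gives $\varphi'(h'v_i)\ge1/2$, so $\varphi'(h'(u-tv_i))\le S-t/2$. If $\varphi'(h'u)\le S-\delta$, then $\varphi'(h'(u-tv_i))\le S-\delta+tM'\le S-t/2$.
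\end{proof}

The next theorem completes our answer to Question~\ref{Q2}.

\begin{theorem}\label{T:char}
Let $Y$ be a normed target. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The embedding $I$ is maximally non-compact for every equivalent norm that makes $Y$ a target.
\item[(ii)] For every $\varphi\in\So$ and all $v_1,\dots,v_m\in Y$ one has $\inf_{g\in G}\max_i|\pr{gv_i}{\varphi}|=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (ii), which does not depend on the norm. Suppose that $\alpha(I)<\varrho<\|I\|$. Cover $B$ by closed balls of radius $\varrho$ with centers $v_1,\dots,v_m$, and choose $u\in B$ with $\|u\|_Y>\varrho$. By the Fatou property, the closed unit ball of $Y$ is weak$^*$ compact in $\So'$. So the Hahn--Banach theorem gives a $\varphi\in\So$ with $\pr u\varphi>\varrho$ and $|\pr{\cdot}{\varphi}|\le\|\cdot\|_Y$. For a suitable $g$ and all $i$,
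\[
 \|g^{-1}u-v_i\|_Y\ge\pr u\varphi-|\pr{gv_i}{\varphi}|>\varrho .
\]
This is impossible, because $g^{-1}u\in B$.

Conversely, suppose that (ii) fails. After rescaling the $v_i$, the family $\{\pm v_i\}$ satisfies \eqref{E:detect} with $\Phi=\{\pm\varphi\}$. Let $N$ and $S$ be as in Proposition~\ref{P:first}, and put
\[
 \|u\|'=\max\{\|u\|_N,\kappa\|u\|_Y\},\qquad\kappa=\frac{S}{2\|I\|}.
\]
This is an equivalent norm which makes $Y$ a target, and the new norm of $I$ is $S$. For small $t$ we have $\kappa\|u\pm tv_i\|_Y\le S-t/2$ for all $u\in B$ and all $i$. By Proposition~\ref{P:first}, the new measure of non-compactness is at most $S-t/2$.
\end{proof}

For Morrey's embedding, condition \eqref{E:detect} has a geometric meaning. Let $0<s<1$, and let $d(n,s)$ be the least $d$ for which there are $f\colon\R^n\to\R^d$ and $c\ge1$ with
\begin{equation}\label{E:snow}
 c^{-1}|x-y|^s\le|f(x)-f(y)|\le c|x-y|^s\quad\text{for all $x,y\in\R^n$.}
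\end{equation}
Comparing Hausdorff dimensions gives $d(n,s)\ge n/s$. Assouad \cite{As} proved that $d(n,s)$ is finite, and that $d(1,s)=\lfloor1/s\rfloor+1$. (His statement for an interval passes to the line by taking a limit of rescalings.)

\begin{theorem}\label{T:assouad}
Let $0<s<1$, and let $Y=\Cs$ carry the norm $\sup_{x\ne y}|u(x)-u(y)|/|x-y|^s$. The least number of balls of radius smaller than $\|I\|$ that cover $B_X$ is $d(n,s)+1$.
\end{theorem}

\begin{proof}
Suppose that $m$ balls of radius $\varrho<\|I\|$ cover $B_X$. Then $m$ closed balls of radius $\varrho$, with centers $v_1,\dots,v_m$, cover $B$. By invariance under $G$ and under rotations, $\sup_{u\in B}(u(x)-u(y))=\|I\|\,|x-y|^s$ for every pair $x,y$. Therefore
\[
 \max_i\bigl(v_i(x)-v_i(y)\bigr)\ge(\|I\|-\varrho)|x-y|^s .
\]
Exchanging $x$ and $y$ shows that the minimum over $i$ is at most $-(\|I\|-\varrho)|x-y|^s$. Hence $f=(v_1-v_m,\dots,v_{m-1}-v_m)$ satisfies \eqref{E:snow}, and $d(n,s)\le m-1$.

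Conversely, let $f$ satisfy \eqref{E:snow} with $d=d(n,s)$. Let $z_0,\dots,z_d\in\R^d$ be the vertices of a simplex having $0$ in its interior. If the simplex is large enough, the functions $v_i=z_i\cdot f$ satisfy \eqref{E:detect} for the set $\Phi$ of all functionals $u\mapsto\pm(u(\omega)-u(0))$ with $|\omega|=1$. Proposition~\ref{P:first} provides a covering by $d+1$ balls of radius smaller than $\|I\|$.
\end{proof}

In particular, the number of balls needed tends to infinity as $p$ decreases to $n/k$. This agrees with the maximal non-compactness of the embedding into $\mathrm{BMO}$. We conclude with the answer to Question~\ref{Q3}.

\begin{theorem}\label{T:range}
As $Y$ runs over all normed targets for which \eqref{E:I} is bounded, the ratio $\alpha(I)/\|I\|$ takes exactly the values in $[2^{-1/p},1]$.
\end{theorem}

\begin{proof}
Theorem~\ref{T:lower} excludes other values, and $Y=\dot X=\dot F^k_{p,2}$ gives the value $1$. For $M>0$, equip $\Cs$ with the equivalent norm
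\[
 \|u\|_{(M)}=\inf\{\|a\|_X+M\|u-a\|_*:a\in\dot X\}.
\]
By weak compactness this is a target, and $\|I\|\le1$. Since $\|u\|_{(M)}\le\|u\|_{(M')}\le(M'/M)\|u\|_{(M)}$ for $M\le M'$, the ratio is continuous in $M$. For small $M$ the norm is $M\|\cdot\|_*$, and the ratio is $2^{-1/p}$ by Theorem~\ref{T:holder}. It remains to show that $\alpha(I)\to1$ as $M\to\infty$.

Let $\eps\in(0,1/2)$ and $m\ge2$. Choose $\psi\in B$ and a tensor field $F$ with components in $\So$ such that $\|F\|_{L^{p'}}<1$ and $\int F\cdot\nabla^k\psi>1-\eps$. Let $\psi_i$ and $F_i$ be their translates by $iz$, where $z\in\R^n$ is long enough in terms of $m$, $\eps$, $\psi$ and $F$. For $i_1<\dots<i_m$, the function
\[
 w_{i_1,\dots,i_m}=m^{-1/p}\sum_{j=1}^m(-1)^j\psi_{i_j}
\]
belongs to $B$. Suppose that finitely many balls of radius $\varrho$ cover $B$. By Ramsey's theorem for $m$-tuples, there are $i_0<\dots<i_m$ such that $w_{i_0,\dots,i_{m-1}}$ and $w_{i_1,\dots,i_m}$ lie in the same ball. Consider the functional
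\[
 \varphi(u)=m^{-1/p'}\sum_{j=1}^{m-1}(-1)^j\int F_{i_j}\cdot\nabla^ku .
\]
By the choice of $z$, its norm on $\dot X$ is at most $1+\eps$, and
\[
 \varphi(w_{i_1,\dots,i_m}-w_{i_0,\dots,i_{m-1}})\ge2(1-2\eps)(1-1/m).
\]
Its norm on $\Cs$ is at most $cm$, where $c$ depends only on $F$. So $|\varphi|\le(1+\eps)\|\cdot\|_{(M)}$ for $M\ge cm$. For such $M$ we obtain $\varrho\ge(1-2\eps)(1-1/m)/(1+\eps)$, and Proposition~\ref{P:blow} completes the proof.
\end{proof}

\end{document}
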